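\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdn}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}
\newcommand{\para}[1]{\par\vspace{6pt}{\bf (#1)}\ }

\begin{document}

\title[Adjoint systems at the critical volume]
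{Adjoint linear systems on normal surfaces\\ at the critical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a nef $\Q$-divisor on a normal complex surface $Y$, let
$B=\rup M-M$, and let $\nu$ be the normalized volume of $(Y,B)$ at a point $y$.
We prove a theorem of Reider type for $|K_Y+\rup M|$ in the closed range
$M^2\ge\nu$. If a klt point is a base point, then either it lies on a curve
whose degree satisfies a sharp upper bound, or $M^2=\nu$ and the germ $(Y,B,y)$
is a K-semistable cone. Every such cone occurs.

We deduce that, when $M$ has large degree on the curves through $y$, the strict
inequality $M^2>\nu$ is needed precisely at smooth points and cyclic quotient
singularities outside $\Supp B$. At a point which is not klt, positive degree on
the curves through $y$ is enough, even if $M^2=0$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
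\subsection*{Contents}
\begin{enumerate}
\item[0.] Introduction
\item[1.] The normalized volume, cones, and obstructing curves
\item[2.] A theorem of Reider type at the critical volume
\item[3.] Sharpness and the strict inequality
\end{enumerate}

\subsection*{Notations}
\begin{tabbing}
99\=9999999999999\=9999999999999999999999999999\kill
\>$\rup{\cdot}$, $\rdn{\cdot}$, $\{\cdot\}$ \> round-up, round-down, fractional part\\
\>$\equiv$ \> numerical equivalence\\
\>$\Diff$ \> the different in the adjunction formula\\
\>$\PP(V)$ \> the bundle of lines in $V$\\
\>klt, plt \> Kawamata log-terminal, purely log-terminal
\end{tabbing}

\section{Introduction}

Let $y$ be a point of a complete normal surface $Y$ over $\C$. Let $M$ be a nef
$\Q$-Weil divisor such that $L=K_Y+\rup M$ is Cartier at $y$, and put
$B=\rup M-M$. Ma\c sek \cite{masek} showed that $|L|$ is free at $y$ if $M^2$
exceeds a multiple of Kawachi's invariant $\delta_y$ and $M$ is positive enough
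on the curves through $y$. We work with a smaller invariant, due to C.~Li
\cite{li}.

\begin{definition}
If $(Y,B)$ is klt at $y$, its \emph{normalized volume} is
$\nu=\inf_E A(E)^2\cdot(-E^2)$. Here $E$ runs over the prime divisors over $Y$
with center $y$, $A(E)$ is the log discrepancy of $E$ for $(Y,B)$, and $E^2$ is
computed on the surface which extracts only $E$. If $(Y,B)$ is not klt at $y$,
we put $\nu=0$.
\end{definition}

Our main concern is the critical value $M^2=\nu$, where the usual argument by
vanishing theorems has no positivity left to use. We show that a base point at
this value, unless it is explained by a curve of small degree, gives rise to an
Euler vector field on the germ $(Y,B,y)$. Thus a global property of the linear
system forces the singularity and the boundary to be weighted homogeneous. This
identifies the extremal germs: they are exactly the K-semistable cones
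(Theorem~\ref{thm:main}). We also decide, for every germ, whether $M^2\ge\nu$
together with a large lower bound for the degrees of curves implies freeness
(Theorems~\ref{thm:nonklt} and~\ref{thm:strict}).

The local material is collected in \S1. In \S2 we review earlier work, state the
three theorems and prove the first two. In \S3 we prove the third, give the
extremal examples, and work out the best constants in Ma\c sek's theorem.

\section{The normalized volume, cones, and obstructing curves}

Pull-backs and intersection numbers on normal surfaces are those of Mumford. The
terms klt and plt refer to all divisors over $Y$, whereas ``log-terminal'' in
\cite{masek} is tested on the minimal resolution only. For the different,
inversion of adjunction and the classification of plt surface germs see
\cite[Chapters 3 and 4]{kollar}. Germs are considered up to formal isomorphism.
In this section $(Y,B)$ is klt at $y$.

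\para{1.1}
We have $(Y,y)\cong(\C^2,0)/G$, where the finite group $G\subset GL_2(\C)$ acts
freely outside the origin. Put $n=|G|$, and let $\wt B$ be the pull-back of $B$
to $\C^2$. Smooth points are included in the cyclic case, with $n=1$.

For a prime divisor $E$ with center $y$, let $g:Y_E\to Y$ be the morphism
extracting $E$. Strict transforms on $Y_E$ are marked with a prime. We write
$A=A(E)$, $\kappa=-E^2$ and $\nu(E)=A^2\kappa$, so that
\[
 g^*(K_Y+B)+AE=K_{Y_E}+B'+E .
\]
The infimum $\nu$ is attained by a unique divisor $E$, the \emph{minimizer}. For
this divisor $(Y_E,B'+E)$ is plt along $E\cong\PP^1$, and the pair
$(E,\Diff_E(B'))$ is K-semistable; see \cite{blum}, \cite{lx} and
\cite[Theorem 4.15]{llx}. Write $\Diff_E(B')=\sum c_p\,p$, with $0\le c_p<1$.
Adjunction gives $A\kappa=2-\sum c_p$. K-semistability means that no $c_p$ exceeds
half of the sum of all of them, that is,
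\begin{equation}\label{eq:ss}
 1-c_p\ge\tfrac12A\kappa\qquad\text{for all }p\in E.
\end{equation}

The blowing-up of the origin of $\C^2$ induces a divisor $E_0$ with
$\nu(E_0)=(2-\mult_0\wt B)^2/n$. If $y\notin\Supp B$, this is the minimizer, and
$\nu=4/n$. If moreover $G$ is not cyclic, then $n\ge8$ and there are three
nonzero coefficients $c_p=1-1/m_i$, where $(m_1,m_2,m_3)$ is $(2,2,m)$ with
$m\geq2$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In this case the inequalities
\eqref{eq:ss} are strict.

\para{1.2}
Let $E$ be the minimizer.

\begin{definition}
The germ $(Y,B,y)$ is a \emph{K-semistable cone} if $\widehat\Ocal_{Y,y}$ is the
completion $\prod_{k\ge0}R_k$ of a graded ring, in such a way that $\ord_E$ is
the degree of the lowest term and the ideals of the components of $B$ are
homogeneous.
\end{definition}

\begin{Example}
Let $Y=\C^2$ and $B=b\,\{z^2=x^3\}$, with $0<b<\frac56$. For $b\ge\frac16$ the
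minimizer is the blowing-up with weights $(2,3)$, we have $\nu=(5-6b)^2/6$, and
the germ is a K-semistable cone. For $b<\frac16$ the weights are proportional to
$(1-2b,1)$ and $\nu=4(1-2b)$. The initial form $z^2$ of the cusp is then not
reduced, so the germ is not a K-semistable cone.
\end{Example}

As in K.~Saito's work \cite{saito}, we shall recognize a grading by its Euler
derivation.

\begin{Lemma}\label{lem:euler}
Let $\mathfrak a_k\subset\Ocal_{Y,y}$ be the ideal $\{\ord_E\ge k\}$. Suppose
that a derivation $\theta$ of $\Ocal_{Y,y}$ preserves the ideal of each component
of $B$, and that $(\theta-k)\mathfrak a_k\subset\mathfrak a_{k+1}$ for all $k\geq0$.
Then $(Y,B,y)$ is a K-semistable cone.
\end{Lemma}

\begin{proof}
Since $-E$ is $g$-ample, the $\mathfrak a_k$ define the $\mathfrak m_y$-adic
topology. The operator $\theta(\theta-1)\cdots(\theta-k+1)$ kills
$\Ocal_{Y,y}/\mathfrak a_k$, so $\theta$ is diagonalizable on this space. In the
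limit $\widehat\Ocal_{Y,y}=\prod R_k$, where
$R_k=\ker(\theta-k)\cong\mathfrak a_k/\mathfrak a_{k+1}$. The Leibniz rule gives
$R_kR_l\subset R_{k+l}$. A $\theta$-stable ideal is spanned by eigenvectors
modulo every $\mathfrak a_k$, so its completion is homogeneous.
\end{proof}

\para{1.3}
Let $C$ be an irreducible curve through $y$. Write $B=(1-a)C+B_0$, where $C$ is
not a component of $B_0$. We call $C$ a \emph{plt curve} if $(Y,B_0+C)$ is plt at
$y$. Then $G$ is cyclic, $C$ is smooth at $y$, and the preimage of $C$ is an axis
in suitable coordinates which diagonalize $G$. The coefficient of $y$ in
$\Diff_C(B_0)$ is $1-e$, where
\[
 e=\frac1n-(B_0\cdot C)_y>0 .
\]
The letters $a$ and $e$ will always have this meaning.

\begin{Lemma}\label{lem:adj}
Let $C$ be a plt curve, $E$ any prime divisor with center $y$, and $w=\ord_EC$.
Then $e\le(A-aw)w\kappa$. If $E$ is the minimizer and equality holds, then
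$1-c_p=aw\kappa$ at the point $p=C'\cap E$.
\end{Lemma}

\begin{proof}
We have $C'\cdot E=w\kappa$ and
\[
 g^*(K_Y+B_0+C)=K_{Y_E}+B_0'+C'+E-(A-aw)E.
\]
Restriction to $C'$ gives $1-e=t-(A-aw)w\kappa$, where $t$ is the coefficient of
$p$ in $\Diff_{C'}(B_0'+E)$. The pair $(Y_E,B_0'+C'+E)$ is not plt at $p$, so
$t\ge1$ by inversion of adjunction. If $t=1$, this pair is log-canonical and not
plt at $p$. Then the coefficient $c_p+aw\kappa$ of $p$ in $\Diff_E(B_0'+C')$
equals $1$.
\end{proof}

In particular $4ae\le4aw(A-aw)\kappa\le\nu(E)$, and so $4ae\le\nu$.

\para{1.4}
Let $M$ be nef, with $M^2\ge\nu$.

\begin{definition}
A plt curve $C$ through $y$ is \emph{obstructing} if
\begin{equation}\label{eq:obs}
 2a\,M\cdot C<M^2\qquad\text{and}\qquad
 M\cdot C-a\,\frac{(M\cdot C)^2}{M^2}\le e .
\end{equation}
\end{definition}

Solving these inequalities, we find that an obstructing curve satisfies
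\begin{equation}\label{eq:deg}
 M\cdot C\le\frac{2e}{1+\sqrt{1-4ae/M^2}}\qquad\text{and}\qquad
 M\cdot C<2e\le\frac2n .
\end{equation}

\begin{Lemma}\label{lem:obs}
Let $C$ be an obstructing curve.
\begin{enumerate}
\item[(a)] If $\gamma>0$ and $M^2>(e+a\gamma)^2/\gamma$, then
$M\cdot C<e+a\gamma$.
\item[(b)] If $M^2=\nu$ and $E$ is the minimizer, then $(g^*M-AE)\cdot C'<0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $t-at^2/M^2$ increases on $[0,M\cdot C]$. Hence every $d$ in this
interval satisfies $2ad<M^2$ and $d-ad^2/M^2\le e$. For $d=e+a\gamma$ the second
inequality says $M^2\le d^2/\gamma$, which proves (a).

If (b) failed, we could take $d=Aw\kappa$. The two inequalities would become
$2aw<A$ and $(A-aw)w\kappa\le e$. Lemma~\ref{lem:adj} would then give
$1-c_p=aw\kappa<\frac12A\kappa$, against \eqref{eq:ss}.
\end{proof}

\section{A theorem of Reider type at the critical volume}

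\para{2.1}
Let $Y,y,M,L,B$ be as in the introduction. Reider's theorem \cite{reider} was
extended to $\Q$-divisors, at smooth points and rational double points, by Ein
and Lazarsfeld \cite{el}. For a log-terminal singularity, let $Z$ and $\Delta$ be
the fundamental and canonical cycles on the minimal resolution, and put
$\delta_y=-(Z-\Delta)^2$. Let $\mu$ be the largest $t$ for which the pull-back of
$B$ is at least $t(Z-\Delta)$. At a smooth point one uses the blowing-up instead
of the minimal resolution.

\vspace{4pt}
{\bf Theorem (Ma\c sek \cite[\S2]{masek}).}
{\em Suppose that $y$ is singular and $(Y,B,y)$ is log-terminal. If
$M^2>(1-\mu)^2\delta_y$ and $M\cdot C\ge1-\mu$ for all curves $C\ni y$, then
$y\notin\Bs|L|$.}
\vspace{4pt}

The same paper weakens the condition on curves for the types $D$ and $E$, and shows
that $M^2>0$ suffices if the germ is not log-terminal. Kawachi \cite{kawachi}
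lowered the two constants to numbers $\delta_{\min}\le(1-\mu)^2\delta_y$ and
$\delta'\le(1-\mu)\delta_y/2$, which settled the problem left open in
\cite{masek}. For integral divisors Langer obtained the threshold $4/n$; see
\cite[Theorem 1.1]{langer1} and the references there, and see \cite{langer2} for
Reider's method on log surfaces. The criteria just quoted all ask for a strict
inequality on $M^2$.

On a smooth surface without boundary, Kotschick \cite{kotschick} observed that in
the limit case of Reider's method Donaldson's theorem produces a flat bundle; see
also Catanese and Tovena \cite{ct}. We apply their idea on a Kawamata cover, and
then use the connection to study the germ itself. Our use of Zariski
decompositions goes back to Sakai \cite{sakai}.

\para{2.2}
In the following statements $M$ is nef and $L=K_Y+\rup M$ is Cartier at $y$.

\begin{Theorem}\label{thm:nonklt}
Suppose that $(Y,B)$ is not klt at $y$. If either $M^2>0$, or $M\cdot C>0$ for
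every curve $C$ through $y$, then $y\notin\Bs|L|$.
\end{Theorem}

The first alternative is well known; the new case is $M^2=0$. Some hypothesis is
needed, as one sees by taking $M=0$ on the cone over an elliptic curve.

\begin{Theorem}\label{thm:main}
Suppose that $(Y,B)$ is klt at $y$, with minimizer $E$, and that $M^2\ge\nu$. If
$y\in\Bs|L|$, then exactly one of the following holds:
\begin{enumerate}
\item[(a)] there is an obstructing curve through $y$;
\item[(b)] $M^2=\nu$ and $g^*M-AE$ is nef.
\end{enumerate}
In case \textup{(b)} the germ $(Y,B,y)$ is a K-semistable cone, and
$M\cdot C=A\,(C'\cdot E)$ for every component $C$ of $B$. Conversely, every
K-semistable cone occurs as the germ at a base point of type \textup{(b)}.
\end{Theorem}

By \eqref{eq:deg}, if the germ is not a K-semistable cone, then the conditions
$M^2\ge\nu$ and $M\cdot C\ge2e$ for all plt curves imply freeness at $y$. If $G$
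is not cyclic, there are no plt curves to check. The inequalities
\eqref{eq:obs} are sharp, see (3.2).

\begin{Theorem}\label{thm:strict}
For a klt germ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $d$ such that, for all $(Y,y,M)$ with this germ,
the conditions $M^2\ge\nu$ and $M\cdot C>d$ for all curves $C\ni y$ imply
$y\notin\Bs|L|$.
\item[(ii)] Either $y\in\Supp B$, or $G$ is not cyclic.
\end{enumerate}
If $y\notin\Supp B$ and $G$ is not cyclic, one can take $d=3$.
\end{Theorem}

\para{2.3}
Resolve the singular points other than $y$, and pull back $M$. Sections of the
new adjoint divisor push forward to sections of $L$, so a base point at $y$
remains a base point. The germ and the intersection numbers in the theorems do
not change. So in studying base points we may assume that $L$ is Cartier on $Y$.

Let $f:X\to Y$ be a log resolution of $(Y,B)$, and write
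$K_X+\Theta=f^*(K_Y+B)$. If $D\ge0$ is a $\Q$-divisor on $X$ and $P=f^*M-D$, then
\begin{equation}\label{eq:round}
 K_X+\rup P=f^*L-\rdn{\Theta+D},\qquad \rup P=P+\{\Theta+D\}.
\end{equation}
We write
\begin{equation}\label{eq:SRQ}
 \rdn{\Theta+D}=S+R-Q,
\end{equation}
where $S,R,Q$ are effective without common components, every component of $S$
meets $f^{-1}(y)$, and $R$ is disjoint from $f^{-1}(y)$. The divisor $Q$ is
$f$-exceptional. Hence the sections of $K_X+\rup P+S=f^*L+Q-R$ come from sections
of $L$. If $y\in\Bs|L|$, they all vanish on $f^{-1}(y)$.

\begin{Lemma}\label{lem:class}
Suppose that $y\in\Bs|L|$, $S\ne0$ and $f(S)=\{y\}$. Then some class
$\xi\in H^1(X,-\rup P)$ has nonzero restriction to $S$.
\end{Lemma}

\begin{proof}
Near $S$ we have $\Ocal(K_X+\rup P+S)\cong\Ocal(Q)$. The canonical section of
$\Ocal(Q)$ gives a section of $\omega_S(\rup P)$ which is nonzero at the generic
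points of $S$, and so does not lift to $X$. Thus the connecting map
$H^0(S,\omega_S(\rup P))\to H^1(X,K_X+\rup P)$ is not zero. Its Serre dual is the
restriction map in the statement.
\end{proof}

\para{2.4}
Assume that $(Y,B)$ is klt at $y$, that $M^2\ge\nu$ and that $y\in\Bs|L|$. Let
$E$ be the minimizer, and choose $X$ dominating $Y_E$. Let $W$ be the pull-back
of $AE$ to $X$, and put
\[
 N=f^*M-W.
\]
Since $N^2=M^2-\nu\ge0$ and $N\cdot f^*M>0$, the divisor $N$ is pseudo-effective.
Let $N=P_0+\Omega$ be its Zariski decomposition. From $P_0^2=N^2-\Omega^2$ we see
that \emph{either $N$ is big, or $N$ is nef and $M^2=\nu$.}

\begin{Proposition}\label{prop:big}
If $N$ is big, there is an obstructing curve through $y$.
\end{Proposition}

\begin{proof}
After further blowing-up, $\Theta$, $\Omega$ and the exceptional curves together
have simple normal crossings. Put $D_0=W+\Omega$, so that $f^*M-D_0=P_0$ is nef
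and big.

\emph{Step 1: choice of the curve.}
For a prime divisor $T\subset X$ with $y\in f(T)$, put
$\alpha_T=1-\mult_T\Theta>0$. Consider the finitely many such $T$ with
$\alpha_TT\le D_0$; one of them is $E$. For each, let $\Omega_T$ be the negative
part of $f^*M-\alpha_TT$, and put $D_T=\alpha_TT+\Omega_T$. By the maximality of
the positive part, $D_T$ is the smallest $\Q$-divisor $D\ge\alpha_TT$ with
$f^*M-D$ nef. In particular $D_T\le D_0$. Choose $T$ so that $D=D_T$ is minimal
among these divisors. Then $P=f^*M-D$ is nef and big.

If $P\cdot D=0$, the Hodge index theorem gives $f^*M\cdot D=D^2<0$, which is
impossible. Hence $P\cdot T>0$. So $T$ is not in $\Omega_T$, and it has
coefficient $1$ in $\Theta+D$. Suppose that another curve $T_1$ with
$y\in f(T_1)$ had coefficient at least $1$. Then $D_{T_1}\le D$, so
$D_{T_1}=D$. Thus $T$ would lie in $\Omega_{T_1}$ and $P\cdot T=0$, a
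contradiction. Therefore $S=T$ in \eqref{eq:SRQ}.

By Kawamata--Viehweg vanishing, $H^1(X,K_X+\rup P)=0$. So by
Lemma~\ref{lem:class}, $C=f(T)$ is a curve, and $\alpha_T=a$. Write
$\bar D=f_*D=aC+\bar\Omega$. Since $M-\bar D$ is nef, we have $D\le f^*\bar D$.
Since $-D$ is $f$-nef, we have $D\ge f^*\bar D$. Hence $D=f^*\bar D$, and
$(Y,B+\bar D)$ is plt at $y$. Thus $C$ is a plt curve both for $B$ and for
$B+\bar\Omega$, with the same $a$. Let $e_1\le e$ be its second invariant for the
boundary $B+\bar\Omega$.

\emph{Step 2: restriction to the curve.}
The curve $T$ meets $f^{-1}(y)$ at a single point $x$, and the exceptional curve
through $x$ has coefficient $1-e_1\in[0,1)$ in $\Theta+D$. Every section of
$K_T+\rup P|_T$ lifts to $K_X+\rup P+T$, and therefore vanishes at $x$. Hence
$\rup P\cdot T\le1$. By \eqref{eq:round}, $\rup P\cdot T\ge P\cdot T+1-e_1$. So
\begin{equation}\label{eq:PD}
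 (M-\bar D)\cdot\bar D=a\,P\cdot T\le ae_1 .
\end{equation}

\emph{Step 3: the inequalities.}
Write $\ord_E\bar D=uA$ and $w=\ord_EC$, so that $0<aw\le uA$.
Lemma~\ref{lem:adj}, applied to $B+\bar\Omega$, gives $e_1\le(1-u)Aw\kappa$. Hence
$u<1$ and
\begin{equation}\label{eq:u}
 ae_1\le u(1-u)\nu .
\end{equation}
Like $N$, its positive part $P_0$ is pulled back from $Y_E$. It is orthogonal to
$\bar D'$, because $D\le W+\Omega$. So $\bar D^2-u^2\nu=(\bar D')^2<0$. Adding
this to \eqref{eq:PD} and using \eqref{eq:u}, we get $M\cdot\bar D<u\nu$.
Therefore $t=M\cdot\bar D/M^2$ satisfies $t<u$.

The Hodge index theorem gives $\bar D^2\le t^2M^2$, and so
\[
 t(1-t)M^2\le(M-\bar D)\cdot\bar D\le ae_1\le u(1-u)M^2 .
\]
As $t<u$, this forces $t<\frac12$. Finally $t_0=a\,M\cdot C/M^2$ is at most $t$.
Thus $t_0<\frac12$ and $t_0(1-t_0)M^2\le ae$, which is \eqref{eq:obs}.
\end{proof}

\para{2.5}
In this paragraph $N$ is any nef $\Q$-divisor on $X$ such that $N^2=0$,
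$N\not\equiv0$, and $\Supp\{N\}$ has simple normal crossings. Let
$\xi\in H^1(X,-\rup N)$ be nonzero.

By \cite[Theorem 1-1-1]{kmm} there is a finite Galois cover $\tau:\wt X\to X$,
with group $\Gamma$, such that $\wt X$ is smooth and $\wt N=\tau^*N$ is integral.
It is branched only along $\Supp\{N\}$ and some general very ample curves. For a
$\Q$-divisor $F$ with $\tau^*F$ integral,
$(\tau_*\Ocal(\tau^*F))^\Gamma=\Ocal(\rdn F)$. So $\xi$ is an invariant class in
$H^1(\wt X,-\wt N)$, and it defines a nonsplit $\Gamma$-equivariant extension
\begin{equation}\label{eq:ext}
 0\to\Ocal_{\wt X}\to V\to\Ocal_{\wt X}(\wt N)\to0 .
\end{equation}
Let $s:\wt X\to\PP(V)$ be the section given by the subbundle $\Ocal_{\wt X}$. Its
normal bundle is $\Ocal(\wt N)$.

\begin{Lemma}\label{lem:flat}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $\PP(V)$ has a $\Gamma$-invariant flat connection with monodromy in
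$PU(2)$.
\item[(ii)] There is an effective $\Q$-divisor $F\equiv\lambda N$, with
$0<\lambda\le\frac12$, such that $\xi$ maps to zero in $H^1(X,\rdn{F-N})$. If
$\lambda=\frac12$, then $\PP(V)$ has a $\Gamma$-invariant holomorphic connection.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a $\Gamma$-invariant ample class $H$ and an invariant K\"ahler form in it. If
$V$ is $H$-polystable, it has a unique Hermite--Einstein connection
\cite{donaldson}. This connection is projectively flat, because
$c_1(V)^2=4c_2(V)=0$ \cite[Chapter IV]{kobayashi}. So (i) holds.

Otherwise $V$ has a saturated line subsheaf of degree at least
$\frac12\wt N\cdot H>0$. It is unique, since two of them would split $V$ into
summands of equal degree. It maps nontrivially to $\Ocal(\wt N)$, so it has the
form $\Ocal(\wt N-\wt F)$, where $\wt F=\tau^*F$ is effective and invariant. The
extension class dies in $H^1(\wt X,\wt F-\wt N)$. Hence $\wt F\ne0$, and $\xi$
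dies in $H^1(X,\rdn{F-N})$.

The quotient of $V$ by this subsheaf is $\mathcal I\otimes\Ocal(\wt F)$, for an
ideal $\mathcal I$ of finite colength $l$. From $c_2(V)=0$ we get
\[
 \wt F^2=\wt N\cdot\wt F+l,\qquad(\wt N-2\wt F)^2=4l .
\]
As $(\wt N-2\wt F)\cdot H\ge0$, the class $\wt N-2\wt F$ lies in the closed
positive cone. Intersecting with $\wt N$ gives $\wt N\cdot\wt F=0$. By the Hodge
index theorem, $l=0$ and $\wt F\equiv\lambda\wt N$, where $0<\lambda\le\frac12$.

If $\lambda=\frac12$, then $\Ocal(\wt N-2\wt F)$ is numerically trivial, so it
comes from a unitary local system. By Hodge theory, every class in
$H^1(\wt X,\wt N-2\wt F)$ comes from the cohomology of this local system. Hence
$V(-\wt F)$ is flat. Averaging the induced connection on $\PP(V)$ over $\Gamma$
gives an invariant holomorphic connection.
\end{proof}

\para{2.6}
{\bf Proof of Theorem \ref{thm:nonklt}.}
Suppose that $y\in\Bs|L|$. Apply Lemma~\ref{lem:class} with $D=0$. We obtain
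$\xi\in H^1(X,-\rup N)$, where now $N=f^*M$, with nonzero restriction to a divisor
$S$ supported on $f^{-1}(y)$. If $M^2>0$, this contradicts Kawamata--Viehweg
vanishing. So assume that $M^2=0$ and that $M$ is positive on all curves through
$y$. Then Lemma~\ref{lem:flat} applies.

In case (ii), every component of $F$ has degree zero for $N$. So the components
which meet $f^{-1}(y)$ are contained in it. The part $F_y$ of $F$ which they form
satisfies $F_y^2=F\cdot F_y=0$, and hence $F_y=0$. Then $\rdn{F-N}=-\rup N$ near
$S$, so $\xi|_S=0$, a contradiction.

In case (i), the Fubini--Study forms in the flat trivializations glue to a
semipositive form on $\PP(V)$. Its pull-back by $s$ represents a positive
multiple of $c_1(\wt N)$. Hence $s$ is horizontal along every curve of
$\wt N$-degree zero, and in particular along $\tau^{-1}f^{-1}(y)$. Over this set
the antipode of $s$ is also a horizontal section. It extends to a horizontal,
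hence holomorphic, section over an analytic neighborhood which retracts onto the
set. After shrinking the neighborhood, this section is disjoint from $s$. So
\eqref{eq:ext} splits over $\tau^{-1}(U)$, for a neighborhood $U$ of $f^{-1}(y)$.
Taking invariants gives $\xi|_U=0$, again a contradiction. \qed

\para{2.7}
{\bf Proof of Theorem \ref{thm:main}.}
By (2.4) one of (a), (b) holds, and by Lemma~\ref{lem:obs}(b) they exclude each
other. The examples for the converse are given in (3.1). Assume (b), and let
$N=f^*M-W$ as in (2.4). Then $N$ is nef, $N^2=0$ and $N\cdot E=A\kappa>0$.

The divisor $K_X+\Theta+W$ is the pull-back of $K_{Y_E}+B'+E$. So for $D=W$ we
have $S=E$ in \eqref{eq:SRQ}, the divisors $Q$ and $R$ do not meet $E$, and
$\{\Theta+W\}|_E=\sum c_p\,p$. In particular $\rup N\cdot E=2$.
Lemma~\ref{lem:class} gives $\xi\in H^1(X,-\rup N)$ with $\xi|_E\ne0$, and we
apply (2.5) to it. Note that $\tau$ is not branched along $E$.

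\emph{Step 1: the connection.}
Suppose that we are in case (ii) of Lemma~\ref{lem:flat}. Since $N\cdot F=0$, the
curve $E$ is not a component of $F$. We have
\[
 \rdn{F-N}=-\rup N+\rdn{F+\{\Theta+W\}} .
\]
The last summand must meet $E$, since otherwise $\xi|_E=0$. At a point $p$ of the
intersection, $c_p+(F\cdot E)_p\ge1$, and so $1-c_p\le\lambda A\kappa$. Hence
\begin{equation}\label{eq:ii}
 \text{in case (ii), $\lambda=\tfrac12$ and \eqref{eq:ss} is an equality at some
 point.}
\end{equation}
In both cases, then, $\PP(V)$ has a $\Gamma$-invariant holomorphic connection.

\emph{Step 2: a twisted one-form.}
The covariant derivative of $s$ is an invariant section $\sigma$ of
$\Omega^1_{\wt X}(\wt N)$. If $\sigma$ pulls back to zero on a curve, then $s$ is
horizontal along that curve. In that case the normal bundle of $s$ inherits a
holomorphic connection on the normalization of the curve, so $\wt N$ has degree
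zero on it.

Being invariant, $\sigma$ is a rational one-form on $X$. Let $T=\{t=0\}$ be a
prime divisor with coefficient $c$ in $N$. At a general point of $T$ write
$\sigma=\alpha\,dt+\beta\,dz$, and let $t=u^m$ describe the cover. The form
$u^{mc}\sigma$ is regular on $\wt X$, so
\[
 \ord_T\alpha>-c-1,\qquad\ord_T\beta\ge-c .
\]
It follows that $\sigma$ is a section of $\Omega^1_X(\rup N)$. If $c\notin\Z$,
the second inequality is strict. Then $\sigma$ pulls back to zero on $T$, and
also, as a section of $\Omega^1_{\wt X}(\wt N)$, on the curves over $T$.
Hence $N\cdot T=0$. This applies to the strict transform of any component $C$ of
$B$, and gives $M\cdot C=A\,(C'\cdot E)$.

On the other hand $N\cdot E>0$, so $\sigma$ does not pull back to zero on $E$.
Its pull-back is a section of $K_E+\rup N|_E$, which has degree zero. Therefore
it vanishes nowhere on $E$.

\emph{Step 3: the Euler field.}
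By \eqref{eq:round},
\[
 \Omega^1_X(\rup N)\cong T_X(K_X+\rup N)=T_X(f^*L-E-R+Q).
\]
After trivializing $L$ near $y$, we may view $\sigma$ as a vector field $\theta$
with $\sigma(\theta)=0$. It is regular on a punctured neighborhood of $y$, so by
normality it is a derivation of $\Ocal_{Y,y}$. By Step~2 it is tangent to the
components of $B$.

Also by Step~2, if $t$ is a local equation of $E$ in $X$, then $\theta/t$ is
regular and transverse to $E$ at every point of $E$. The function
$(\theta(t)/t)|_E$ does not depend on $t$, so it is a nonzero constant. Rescale
$\theta$ to make it $1$. For regular $\varphi$ we then have
$\theta(t^k\varphi)\equiv k\,t^k\varphi$ modulo $t^{k+1}$. By
Lemma~\ref{lem:euler}, the germ is a K-semistable cone. \qed

\section{Sharpness and the strict inequality}

\para{3.1}
We first realize every K-semistable cone in case (b). Its graded ring
$R=\bigoplus R_k$ is normal and finitely generated. Put $Y=\Proj R[t]$, with
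$\deg t=1$. Let $y$ be the vertex, $H$ the curve $t=0$, and $B$ the closure of
the given homogeneous boundary. The surface $Y$ has Picard number one, and $Y_E$
is a $\PP^1$-fibration with irreducible fibers and disjoint sections $E$ and $H$.
The class $H-E$ is a positive multiple of a fiber, so $H^2=\kappa$. Since $B'$ is
vertical, intersection with a general fiber shows that $K_Y+H+B\equiv-AH$. Take
\[
 M=-(K_Y+H+B).
\]
Then $\rup M-M=B$, $M^2=\nu$, and $g^*M-AE\equiv A(H-E)$ is nef. The divisor
$L=-H$ has no sections. This completes the proof of Theorem~\ref{thm:main}.

\para{3.2}
The same formula for $M$ shows that \eqref{eq:obs} is sharp. Let the cyclic group
$G$ act diagonally on $(x,z)$, and let
\[
 \wt B=(1-a)\{x=0\}+\textstyle\sum_l b_l\{\varphi_l=0\}.
\]
Here $0<a\le1$, the $\varphi_l$ are reduced, pairwise coprime, semi-invariant
polynomials with $\varphi_l(0,z)=z^{k_l}$, and $\sum b_lk_l<1$. The image $C$ of
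$\{x=0\}$ is a plt curve with $ne=1-\sum b_lk_l$.

Give $x,z$ coprime weights $i,j$ for which $z^{k_l}$ has maximal weight in
$\varphi_l$, for every $l$. Let $Y=\PP(1,i,j)/G$, let $H$ be the curve at
infinity, and put $M=-(K_Y+H+B)$. Again $L=-H$ has no sections. With
$\gamma=C^2=i/(nj)$ we find
\begin{equation}\label{eq:wps}
 M\equiv(a+e/\gamma)C,\qquad M\cdot C=e+a\gamma,\qquad M^2=(e+a\gamma)^2/\gamma .
\end{equation}
Every other curve $C_1$ through $y$ has $C\cdot C_1\ge1/n$, and so
$M\cdot C_1\ge(a+e/\gamma)/n$.

If $\gamma<e/a$, the first inequality in \eqref{eq:obs} holds for $C$, and the
second is an equality. No other curve satisfies \eqref{eq:obs}, because
$a(C_1)\ge ne$ gives $2a(C_1)\,M\cdot C_1\ge2e(a+e/\gamma)>M^2$. All small
rational $\gamma$ are allowed, and they give $M^2>\nu$. If the minimizer is a
weighted blowing-up in $x,z$ for which the $\varphi_l$ are homogeneous, these
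examples realize a dense set of values of $M^2$ in $(\nu,\infty)$.

\para{3.3}
{\bf Proof of Theorem \ref{thm:strict}, (ii) $\Rightarrow$ (i).}
Let $y$ be a base point with $M^2\ge\nu$. We must find a curve through $y$ whose
degree is bounded in terms of the germ. An obstructing curve has degree less than
$2$, so we may assume case (b) of Theorem~\ref{thm:main}. If $y\in\Supp B$, a
component of $B$ through $y$ has degree at most $A\,(B'_{\mathrm{red}}\cdot E)$,
and we are done.

Assume that $y\notin\Supp B$ and $G$ is not cyclic. We keep the notation of
(2.7). By (1.1) and \eqref{eq:ii}, we are in case (i) of Lemma~\ref{lem:flat}.
Add a principal divisor to $N$ so that $E\not\subset\Supp N$. Let $X^\circ$ be
the complement of $\Supp N$ and of the branch locus of $\tau$, and put
$E^\circ=E\cap X^\circ$. Over $X^\circ$ the bundle $V$ descends, with trivialized
determinant. So the connection defines a representation
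$\rho:\pi_1(X^\circ)\to SU(2)$. Its monodromy at infinity has finite order,
because the projective connection extends over $\wt X$.

Let $\Pi_E$ be the image of $\pi_1(E^\circ)$ in $PU(2)$. We claim that
\emph{$\Pi_E$ is finite and not cyclic.} Let $\wt E$ be the normalization of a
component of $\tau^{-1}(E)$, and let $\tilde p\in\wt E$ lie over $p\in E$. The
monodromy around $p$ is given by the action on $\PP(V_{\tilde p})$ of a generator
of the stabilizer of $\tilde p$. This automorphism has finite order and fixes
$s(\tilde p)$. On the tangent line $\Ocal(\wt N)_{\tilde p}$ it acts by a root of
unity whose order is the denominator of $c_p$. So $\Pi_E$ is generated by three
elements of orders exactly $m_1,m_2,m_3$, with product $1$. For the triples in
(1.1) such a group is finite and cannot be cyclic.

Next we show that $\rho$ is not Zariski dense in $SL_2(\C)$. Suppose that it is.
Corlette and Simpson \cite[Theorems 1 and 2]{cs} prove the following for a
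Zariski dense representation $\pi_1(X^\circ)\to SL_2(\C)$ with quasi-unipotent
monodromy at infinity. Either it factors projectively through a map to an
orbicurve, or it is defined over a ring of algebraic integers and all its Galois
conjugates underlie polarized complex variations of Hodge structure.

In the first case, if the map is constant on $E^\circ$, then $\Pi_E$ lies in the
image of a cyclic isotropy group. If it is not constant on $E^\circ$, then $\Pi_E$
has finite index in the projective image of $\rho$, which is therefore finite.
In the second case, the conjugates cannot all be unitary, because $\rho$ is
integral and has infinite image. So one of them has values in $SU(1,1)$, whose
finite subgroups are cyclic. Each possibility is a contradiction.

Hence the image of $\rho$ in $PU(2)=SO(3)$ is finite or is contained in a
conjugate of $O(2)$. It has an orbit of $k\le12$ points on $\PP^1$. This orbit
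defines a $\Gamma$-invariant horizontal $k$-section $\mathcal D\subset\PP(V)$,
which does not contain $s(\wt X)$ since $\sigma\ne0$. The line bundle
$\Ocal(2\mathcal D+kK_{\PP(V)/\wt X})$ has constant transition functions with
respect to the flat trivializations, so it is numerically trivial. Therefore
$s^*\mathcal D=\tau^*F$, where $F\ge0$ and $F\equiv\frac k2N$.

Every component of $F$ has degree zero for $N$. So the image of $F$ on $Y_E$ does
not contain $E$, and it meets $E$ with total intersection number
$\frac k2A\kappa$. Let $C'$ be a component of this image which meets $E$. Since
$y\notin\Supp B$, the cover $\tau$ is not branched along $C'$, so its coefficient
in $F$ is a positive integer. We conclude that
\[
 M\cdot C=A\,(C'\cdot E)\le\tfrac k2\,\nu\le\frac{24}n\le3 .
\]
This proves (i), with $d=3$. \qed

\para{3.4}
{\bf Proof of Theorem \ref{thm:strict}, (i) $\Rightarrow$ (ii).}
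Let $G$ be generated by $\mathrm{diag}(\zeta,\zeta^q)$, where $\zeta$ is a
primitive $n$-th root of unity and $q$ is prime to $n$. Fix a prime
$\ell>\max\{n,2\}$. We construct $(Y,y,M)$ with germ $\C^2/G$ and
$y\notin\Supp B$, such that
\[
 y\in\Bs|L|,\qquad M^2=4/n,\qquad M\cdot C\ge\ell/n\quad\text{for all }C\ni y .
\]

\emph{Step 1: a ruled surface.}
We use an equivariant form of Mumford's example \cite[I.10]{hartshorne}. Consider
the Fuchsian group
\[
 \Pi=\langle a_1,b_1,a_2,b_2,c_1,c_2\mid
 [a_1,b_1][a_2,b_2]c_1c_2=c_1^n=c_2^n=1\rangle .
\]
Represent it in $U(2)$ by sending $a_1,a_2$ to generators of a dense subgroup of
$SU(2)$, the $b_i$ to $1$, and $c_1,c_2^{-1}$ to $\mathrm{diag}(\zeta,\zeta^q)$.
The homomorphism $\Pi\to G$ which has the same values on the $c_i$ and kills the
other generators has torsion-free kernel. This kernel defines a smooth curve
$\Sigma$ with a faithful $G$-action and an equivariant flat bundle $\mathcal V$.
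There is a fixed point $o\in\Sigma$ such that $\mathcal V_o$ is the given
representation of $G$.

Let $\mathcal N$ be the divisor of a $G$-invariant rational section of
$T_{\PP(\mathcal V)/\Sigma}$. Then $\mathcal N^2=0$, and $\mathcal N$ has degree
$2$ on the fibers. Its class is represented by a semipositive form which vanishes
only in the horizontal direction. The monodromy has no finite orbit on $\PP^1$,
so $\mathcal N$ has degree at least $1$ on every curve. The image of an ample
class under $H^1(\Omega^1_{\PP(\mathcal V)})\to H^1(-\mathcal N)$ is a class
$\xi$ with nonzero restriction to each fiber.

\emph{Step 2: a surface with the right germ.}
Regard $o$ as a point of the zero section of $\mathcal V$. Choose rational
$G$-eigenfunctions $h$ on $\Sigma$ and $x,z$ on $\mathcal V$, with $x,z$ linear on
the fibers, which form coordinates at $o$. Choose distinct positive multiples
$i,j$ of $\ell$ such that $x^i$ and $z^j$ have the same character as $h$. The
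surface $h=x^i+z^j$ is smooth at $o$, with coordinates $x,z$. Its component
through $o$ is invariant under $G\times J$, where $J$ is the group of $\ell$-th
roots of unity acting by scalars on $\mathcal V$. Near $o$ this group acts freely
outside $o$.

Let $T$ be a smooth projective equivariant model of this component, unchanged
near $o$, such that the projection to $\PP(\mathcal V)$ is a morphism outside
$o$. It becomes a morphism on the blowing-up of $o$, and it maps the exceptional
curve $E$ isomorphically onto a fiber. No curve of $T$ through $o$ is contracted,
because $x^i+z^j=0$ contains no line through the origin. If $N_T$ is the
pull-back of $\mathcal N$, then $N_T+2E$ is the pull-back of an invariant nef
divisor $M_T$ on $T$, with $M_T^2=4$. This divisor descends to a nef and big
$\Q$-divisor $\bar M$ on $\bar Y=T/(G\times J)$. Let $\bar o$ be the image of $o$.

\emph{Step 3: raising the degrees.}
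The irreducible curves through $\bar o$ of $\bar M$-degree less than $\ell$ form
a bounded family, because $\bar M$ is the sum of an ample and an effective
$\Q$-divisor. None lies in the branch locus of $T\to\bar Y$. We claim that there
is a rational function $r$ on $\bar Y$, invertible at $\bar o$, with the following
property: on each curve of the family, $r$ has order prime to $\ell$ at some
smooth point outside the branch locus.

Embed $\bar Y$ in a projective space. Suppose that the family has dimension at
most $b$ and that its members have degree at most $k$. Take
$r=h_1\cdots h_m/h_0^m$, with general linear forms $h_0,\dots,h_m$, where
$\ell\mid m$ and $m>b+bk$. Call a hyperplane bad for a curve unless it meets the
curve transversally, at smooth points outside the branch locus. For each curve
the bad hyperplanes lie in a proper closed set. By a dimension count, at most
$b$ of $h_1,\dots,h_m$ are bad for any one curve of the family. These meet the
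curve in at most $bk$ points. No three of the forms vanish at a point of
$\bar Y$, so some good hyperplane avoids all these points. At its intersections
with the curve, the order of $r$ is $1$ or $2$ modulo $\ell$. This proves the
claim.

Normalize $T/J$ in the field obtained by adjoining $x_1=(rx^\ell)^{1/\ell}$. Let
$G$ act on $x_1$ by the character of $x$, and let $T_1$ be the minimal resolution
of this surface. Since $r$ has an analytic $\ell$-th root near $\bar o$, there is
a single point $o_1\in T_1$ over $\bar o$, and the germs $(T_1,o_1)$ and $(T,o)$
are $G$-isomorphic over $T/J$. The map to $\PP(\mathcal V)$ factors through
$T/J$. So we get $E_1$, $N_1$ and $M_1$ as in Step~2. Here $M_1$ is the pull-back
of $\bar M$, and $M_1^2=4$.

Suppose that a curve $C\ni o_1$ had $M_1\cdot C<\ell$. Its image in $\bar Y$
belongs to our family. Let $C_0$ be its image in $T/J$. Exchanging $x$ and $z$
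does not change $T_1$, so we may assume that $x^\ell$ is not zero on $C_0$.
Outside the branch locus, all orders of $x^\ell|_{C_0}$ are divisible by $\ell$.
By the claim, $rx^\ell$ is not an $\ell$-th power on $C_0$. Hence $C\to C_0$ has
degree $\ell$. By Steps 1 and 2, $N_1$ then has degree at least $\ell$ on the
strict transform of $C$, and so $M_1\cdot C\ge\ell$. This contradiction shows that
$M_1\cdot C\ge\ell$ for every curve through $o_1$.

\emph{Step 4: the quotient.}
On the blowing-up of $o_1$, the pull-back of $K_{T_1}+M_1$ is $K+E_1+N_1$. Its
restriction to $E_1$ is $K_{E_1}\otimes T_{E_1}$, which is equivariantly trivial.
The pull-back of $\xi$ is nonzero on $E_1$. By duality, the connecting map
$H^0(\Ocal_{E_1})\to H^1(K+N_1)$ is injective. So $o_1$ is a base point of
$|K_{T_1}+M_1|$.

Let $Y=T_1/G$, let $y$ be the image of $o_1$, and let $M$ be the $\Q$-divisor
with pull-back $M_1$. Near $y$ the divisor $M$ is integral, and $L$ is Cartier
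because $G$ acts trivially on the fiber of $K_{T_1}+M_1$ at $o_1$. By the
ramification formula, sections of $L$ pull back to sections of $K_{T_1}+M_1$. So
$y\in\Bs|L|$. Finally $M^2=4/n$ and $M\cdot C\ge\ell/n$ for all $C\ni y$. \qed

\para{3.5}
We now express the results through the invariant $\mu$ of (2.1). If $G$ is
cyclic, write its type as $\frac1n(1,q)$, with $q\ge1$ as small as possible. Put
$\lambda=(1-\mu)(1+1/q)$ and
\[
 \psi(s)=\begin{cases}
 (1-\mu)(1+s)&\text{for }1/q\le s\le1,\\
 \min\{\lambda,\ 1+(\lambda-1)qs\}&\text{for }0<s\le1/q.
 \end{cases}
\]
The function $\psi(s)^2/s$ decreases strictly from $\infty$ to $4(1-\mu)^2$.

\begin{Corollary}\label{cor:mu}
Let $(Y,B)$ be klt at $y$. Then $\nu\le4(1-\mu)^2/n$. Moreover:
\begin{enumerate}
\item[(a)] If $G$ is not cyclic and $M^2>4(1-\mu)^2/n$, then $y\notin\Bs|L|$.
\item[(b)] Let $G$ be cyclic and $0<s\le1$. If $M^2>\psi(s)^2/(ns)$ and
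$M\cdot C\ge\psi(s)/n$ for all $C\ni y$, then $y\notin\Bs|L|$. For every cyclic
germ $(Y,y)$, every rational $\mu\in[0,1)$ and every $s$, this becomes false if
$\psi(s)/n$ is replaced by a smaller number.
\end{enumerate}
\end{Corollary}

\begin{proof}
For each curve of the minimal resolution, the order of $B$ along it is at least
$\mu$ times its log discrepancy for $(Y,0)$. If $G$ is not cyclic, the divisor
$E_0$ of (1.1) is the central curve. This gives $\mult_0\wt B\ge2\mu$, hence the
bound on $\nu$, and (a) follows from Theorem~\ref{thm:main}.

Let $G$ be cyclic and diagonal in $x,z$, taken in either order. Let $v_s$ be the
monomial valuation with $v_s(x)=s$ and $v_s(z)=1$. The two ends of the minimal
resolution correspond to values $s\le1/q$ and $s\ge1$. By concavity in $s$,
$v_s(\wt B)\ge\mu(1+s)$ on $[1/q,1]$. Taking $s=1$ gives the bound on $\nu$.

If $C=\{x=0\}/G$ is a plt curve, then $v_s(\wt B)\le(1-a)s+(1-ne)$. Hence
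$ne+as\le\psi(s)$ on $[1/q,1]$. The left side is affine and increasing in $s$,
and it is at most $1$ at $s=0$. So the inequality holds on all of $(0,1]$. By
Lemma~\ref{lem:obs}(a) with $\gamma=s/n$, the hypotheses of (b) exclude
obstructing curves, and Theorem~\ref{thm:main} gives freeness.

For sharpness, let $G$ act on $(x,z)$ with weights $(1,q)$, and take
$\wt B=(1-a)\{x=0\}+(1-ne)\{z=0\}$. Let $s_1<s$ be a positive rational number. If
$s_1\ge1/q$, put $a=ne=1-\mu$. Otherwise put $a=\max\{q(\lambda-1),\epsilon\}$
and $ne=\lambda-a/q$, with $\epsilon>0$ small and rational. In both cases
$ne+at\le(1-\mu)(1+t)$ for $t\ge1/q$, with equality at $t=1/q$. So $B$ has the
prescribed invariant $\mu$. Also $ne+as_1$ tends to $\psi(s_1)$ as
$\epsilon\to0$.

Now use \eqref{eq:wps} with $\gamma=s_1/n$. We get a base point with
$M^2=(ne+as_1)^2/(ns_1)$, and all curves through $y$ have degree at least
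$(ne+as_1)/n$. For $s_1$ close to $s$ and $\epsilon$ small, the first number
exceeds $\psi(s)^2/(ns)$ and the second is arbitrarily close to $\psi(s)/n$.
\end{proof}

For $s=1$ the conditions are $M^2>4(1-\mu)^2/n$ and $M\cdot C\ge2(1-\mu)/n$. At a
rational double point of type $A_{n-1}$, both constants of \cite{masek} are thus
multiplied by $2/n$.

\para{3.6}
\emph{Remarks.}

\emph{1.} Theorems~\ref{thm:nonklt} and~\ref{thm:main} contain Kawachi's
criterion \cite{kawachi}. His $\delta_{\min}$ equals $-Z_1^2$ for an exceptional
divisor $Z_1$ whose coefficient along each curve $F$ of the minimal resolution is
at least $A(F)$. Hence $\nu\le\nu(F)\le\delta_{\min}$ for all these $F$. If
$M^2>\delta_{\min}$ and $C$ is obstructing, apply Lemma~\ref{lem:adj} to $F$, and
Lemma~\ref{lem:obs}(a) with $\gamma=w^2\kappa$. For either end $F$ of the chain
this gives $M\cdot C<A(F)\,(C'\cdot F)\le A(F)$. The smaller of these two log
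discrepancies is his $\delta'$.

\emph{2.} Theorem~\ref{thm:main} says nothing about $M^2<\nu$. For a germ which
is not a K-semistable cone, it shows that no base point with $M^2=\nu$ exists
when $M\cdot C\ge2e$ for all plt curves. We do not know for which of these germs
the same remains true for all $M^2$ in some interval $(\nu-\epsilon,\nu)$.

\end{document}
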